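# EDMs from Small Instantons: a Lower Bound and the Complete Dimension-Six Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small instantons that raise the axion mass also let $CP$-odd dimension-six operators displace the axion minimum. We show that the displacement $\theta_{\rm ind}$ is bounded from below by the axion mass, with no reference to the small-instanton scale. For any dilute gas of self-dual fields with positive weights, a Weinberg operator of scale $\Lambda_W$ gives $|\theta_{\rm ind}|\ge 32\sqrt6\,\pi^3 m_af_a/(\sqrt\eta\,\Lambda_W^2)$, where $\eta$ is the packing fraction. The constant is within 6% of optimal. If the Standard Model Higgs closes the quark zero modes, an axion with $m_a=100$ MeV and $f_a=10^7$ GeV requires $\Lambda_W\gtrsim10^{15}$ GeV for any dilute size distribution. For product gauge groups we obtain $\theta_{\rm ind}$ in closed form for all dimension-six operators, at leading order in the couplings and with minimal flavor violation. This includes the operators containing the symmetry-breaking scalars. In a renormalizable example the shift cannot cancel for any choice of masses, and at leading order it is at least 2.9 times that of the Weinberg operator alone.

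## 1 Introduction

The limit on the neutron electric dipole moment (EDM) requires $|\bar\theta|\lesssim10^{-10}$ [1]. The axion explains this by making $\bar\theta$ dynamical [2]. Its mass can be raised far above the QCD value if new dynamics at a scale $\Lambda_{\rm SI}$ enhances small instantons. This happens with modified running [3,4], with a product gauge group [5,6], or with an extra dimension [7].

Small instantons are also sensitive to $CP$ violation at a higher scale $\Lambda$, as was first estimated by dimensional analysis [4,8]. Bedi, Gherghetta and Pospelov [9] calculated the effect of the Weinberg and four-fermion operators. They found $\theta_{\rm ind}\propto\Lambda_{\rm SI}^2/\Lambda^2$, with large model-dependent coefficients. Later work developed a general power counting [10], classified the flavor invariants, and computed the four-quark, semileptonic and gluon dipole contributions [11]. Most recently, Ref. [12] applied the Weinberg and four-quark results to several coupled axions.

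Two questions remain. First, $\Lambda_{\rm SI}$ is not measured in an axion search. What follows from $m_a$ and $f_a$ alone? Second, the existing calculations cover selected operators made of gluons and Standard Model (SM) matter. But the scalars that break the enlarged color group are dynamical inside a small instanton. Agrawal and Howe [5] estimated the effect of one operator containing them. What is the shift when all operators are included?

We answer both questions in the semiclassical regime.

1. We prove lower bounds on $|\theta_{\rm ind}|$ in terms of $m_af_a$, Eqs. (23) and (24). The first holds for any gauge group, topological charge and size distribution.
2. We derive the complete leading-order shift for a product gauge group, Eq. (28). To our knowledge, the Higgs-gluon, Higgs-Yukawa, single-site link-gluon and link-Yukawa terms have not been calculated before.
3. We calculate $\theta_{\rm ind}$ in a renormalizable theory of the $CP$ violation, Eq. (35). For equal masses the new terms supply more than half of the result.

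Section 2 computes the phase that each operator gives to an instanton. Section 3 turns these phases into bounds and predictions for $\theta_{\rm ind}$. Section 4 summarizes the results and their limits.

## 2 Instanton Phases

We use the Euclidean action

$$
S=\int d^4x\left[\frac{G^a_{\mu\nu}G^a_{\mu\nu}}{4g^2}+i\theta q+\left(\bar QY_u\tilde Hu+\bar QY_dHd+{\rm h.c.}\right)+\frac{{\cal L}_6}{\Lambda^2}\right],\qquad q=\frac{G\tilde G}{32\pi^2},
\tag{1}
$$

with canonical matter kinetic terms understood. Here $D_\mu=\partial_\mu-iA^a_\mu T^a$, $\tilde H_a=\epsilon_{ab}H_b^*$ and $\sigma_{\mu\nu}=[\gamma_\mu,\gamma_\nu]/2i$. The instanton has right-handed zero modes, so $\bar\theta=\theta-\arg\det(Y_uY_d)$. The signs of all Wilson coefficients refer to (1).

To first order, an operator has two effects. It shifts the low-energy angle by an amount $\varphi_0$. It also changes the instanton amplitude from $e^{-i\bar\theta}$ to $e^{-i(\bar\theta+\varphi)}$. The axion removes any common shift, so the relevant quantity is

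$$
\Delta=\varphi_0-\varphi,\qquad \varphi=\frac1{\Lambda^2}\,{\rm Im}\Big\langle\int d^4x\,{\cal L}_6\Big\rangle_{\rm inst}.
\tag{2}
$$

Power divergences renormalize $\theta$ and $Y_{u,d}$, and cancel in $\Delta$. We work at zeroth order in the gauge and quartic couplings and at lowest order in the Yukawa couplings. The gauge field is then classical and the scalars are Gaussian fields. We neglect the electroweak scale, so $\varphi_0=0$ for the operators of Sections 2.1 and 2.2.

For a unit instanton of size $\rho$, define $s(x)=\rho^2/(x^2+\rho^2)$. The field strength, the topological density and the density of a quark zero mode $\psi_0$ are [13]

$$
G^a_{\mu\nu}=-\frac{4s^2}{\rho^2}\eta^a_{\mu\nu},\qquad q=\frac{6s^4}{\pi^2\rho^4},\qquad n\equiv\psi_0^\dagger\psi_0=\frac{2s^3}{\pi^2\rho^4}.
\tag{3}
$$

Since $\int d^4x\,s^p=\pi^2\rho^4/[(p-1)(p-2)]$, we have

$$
3sn=q,\qquad \int qs=\frac12,\qquad \int qs^2=\frac3{10},\qquad \int n^2=\frac1{5\pi^2\rho^4}.
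\tag{4}
$$

We write $P$ for the projector onto the two colors in which the instanton is embedded.

### 2.1 Weinberg operator

Let ${\cal L}_6=ic_W{\cal O}_W$, with ${\cal O}_W=f^{abc}G^a_{\mu\kappa}G^b_{\kappa\nu}\tilde G^c_{\nu\mu}$. Then $\Delta=c_WW/\Lambda^2$, where $W=-\int{\cal O}_W$. For the unit instanton ${\cal O}_W=-1536s^6/\rho^6$, so $W=384\pi^2/(5\rho^2)$ [9].

Now take any smooth, finite-action, self-dual field on $\mathbb R^4$, of charge $\nu>0$ and in any compact gauge group. Such a field has $|G|=O(|x|^{-4})$ [14], and surface terms vanish. Apply the Bianchi identity, integrate by parts, and commute the derivatives using $D_\mu\tilde G_{\mu\nu}=0$:

$$
\int D_\alpha\tilde G^a_{\mu\nu}D_\alpha G^a_{\mu\nu}
=2\int\tilde G^a_{\mu\nu}\left(D_\alpha D_\mu G_{\nu\alpha}\right)^a
=2\int f^{abc}\tilde G^a_{\mu\nu}G^b_{\alpha\mu}G^c_{\nu\alpha}=2W.
\tag{5}
$$

This Weitzenböck identity is familiar in geometry [15] and in matching calculations [16]. For a self-dual field it gives $W=\frac12\int|DG|^2>0$. Every such field therefore acquires a phase of the same sign.

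To bound $W$ we use the refined Kato inequality, which is known [17] and has a short proof. Put $E_i=G_{4i}$. At a given point, choose the $x_4$ axis along $\partial|G|$. Self-duality and the Bianchi identity give $D_4E_i=\pm\epsilon_{ijk}D_jE_k$, and hence $|D_4E|^2\le2\sum_{jk}|D_jE_k|^2$. The Cauchy-Schwarz inequality gives $|D_4E|\ge\big|\partial_4|E|\big|$. Together these imply

$$
|DG|^2\ge\tfrac32\,\big(\partial|G|\big)^2 .
\tag{6}
$$

The sharp Sobolev inequality on $\mathbb R^4$ is $\int(\partial f)^2\ge(8\pi/\sqrt6)(\int f^4)^{1/2}$ [18]. Taking $f=|G|$ and using $|G|^2=32\pi^2q$, we obtain

$$
W\ \ge\ 32\sqrt6\,\pi^3\,\frac{\nu}{\sqrt{\cal V}},\qquad {\cal V}\equiv\frac{\nu^2}{\int d^4x\,q^2}.
\tag{7}
$$

Here ${\cal V}$ measures the volume occupied by the topological charge. The unit instanton has ${\cal V}=7\pi^2\rho^4/6$, and its $W$ exceeds the bound only by the factor $2\sqrt7/5\simeq1.06$.

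### 2.2 Quark and Higgs operators

Next consider

$$
\begin{aligned}
{\cal L}_6={}&ic_H\,H^\dagger H\,G\tilde G+\Big[\bar Q\big(C^u_G\,\sigma G+C^u_H\,H^\dagger H\big)\tilde Hu+(u\to d,\ \tilde H\to H)\\
&+C^{(1)}_{IjKl}\,\epsilon_{ab}(\bar Q_{Ia}u_j)(\bar Q_{Kb}d_l)+C^{(8)}_{IjKl}\,\epsilon_{ab}(\bar Q_{Ia}T^Au_j)(\bar Q_{Kb}T^Ad_l)+{\rm h.c.}\Big],
\end{aligned}
\tag{8}
$$

where $\sigma G=\sigma_{\mu\nu}G^a_{\mu\nu}T^a$. Dipole and four-quark insertions were treated in Refs. [9,11]. We rederive them so that all terms share one normalization and sign convention.

#### 2.2.1 The Higgs average

At fixed $H(x)$, the zero modes give the determinant of the $6\times6$ matrix ${\cal M}=(Y_u\otimes\tilde h,\ Y_d\otimes h)$, where $h=\int nH$. With $X=h^\dagger h$,

$$
\det{\cal M}=\det(Y_uY_d)\,X^3,\qquad
{\cal M}^{-1}=\frac1X\begin{pmatrix}Y_u^{-1}\otimes\tilde h^\dagger\\ Y_d^{-1}\otimes h^\dagger\end{pmatrix}.
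\tag{9}
$$

The variable $h$ is a Gaussian complex doublet. Because $-\partial^2[s/(4\pi^2\rho^2)]=n$, the free Higgs average $\mathbb E$ gives

$$
\mathbb E[h_ah_b^*]=I\delta_{ab},\qquad \mathbb E[H_a(x)h_b^*]=3sI\,\delta_{ab},\qquad I=\frac1{12\pi^2\rho^2}.
\tag{10}
$$

Also $\mathbb E[X^p]=(p+1)!\,I^p$. An expectation value in the instanton is therefore $\langle F\rangle=\mathbb E[FX^3]/(24I^3)$.

Self-contractions of the massless Higgs field at one point are pure power divergences. Wick's theorem thus replaces $H_a(x)$ by $3sI\,\bar\partial_a$ and $H_a^*(x)$ by $3sI\,\partial_a$, where $\partial_a=\partial/\partial h_a$. We will need

$$
\partial_a\bar\partial_aX^p=p(p+1)X^{p-1},\qquad \partial_a(h_aX^2)=4X^2 .
$$

#### 2.2.2 Operator insertions

For the Higgs-gluon operator these rules give

$$
\langle H^\dagger H\rangle=\frac{(3sI)^2\,\mathbb E[12X^2]}{24I^3}=27Is^2,\qquad
\int G\tilde G\,\langle H^\dagger H\rangle=\frac{108}{5\rho^2}.
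\tag{11}
$$

A quark bilinear multiplies the amplitude by $1+\langle{\rm tr}\,{\cal M}^{-1}\delta{\cal M}\rangle$. By (9), this equals $1+r\,{\rm tr}(Y^{-1}C)/\Lambda^2$, with $r$ independent of flavor.

For the dipole, $\psi_0$ is a spin-color singlet, and (3) gives $\sigma G\,\psi_0=24s^2\psi_0/\rho^2$. The sign is fixed by $-D^2\psi_0=\frac12\sigma G\,\psi_0$ and the positivity of $-D^2$. Since $\langle H^\dagger h/X\rangle=3s$,

$$
r_G=\int n\,\frac{24s^2}{\rho^2}\,3s=\frac{36}{5\rho^2}.
\tag{12}
$$

For the operator with three Higgs fields,

$$
r_H=\int n\,\frac{(3sI)^3\,\mathbb E[24X]}{24I^3}=18I\int qs^2=\frac9{20\pi^2\rho^2}.
\tag{13}
$$

The singlet four-quark operator has two contractions with ${\cal M}^{-1}$. They sum to $n^2\,T[C^{(1)}]/X$, where

$$
T[C]=C_{IjKl}\left[(Y_u^{-1})_{jI}(Y_d^{-1})_{lK}+(Y_u^{-1})_{jK}(Y_d^{-1})_{lI}\right].
\tag{14}
$$

With $\langle1/X\rangle=1/(4I)$, the integrated insertion is $3T/(5\rho^2)$. For the octet, $\psi_0^\dagger T^A\psi_0=\frac n2{\rm tr}(PT^A)$, which gives a relative factor $\frac14\sum_A({\rm tr}\,PT^A)^2=\frac1{12}$.

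As a check, add a second doublet of mass $\Lambda$ with the SM Yukawa couplings. It generates $C^{(1)}=-Y_u\otimes Y_d$, for which $T=-12$. The amplitude then grows by the fraction $36/(5\rho^2\Lambda^2)$. The same fraction follows directly from replacing $I$ by $I+\int n^2/\Lambda^2$ in $24I^3$.

Define $J(C)={\rm Im}\,{\rm tr}(Y_u^{-1}C^u+Y_d^{-1}C^d)$. Collecting the results, we find $\Delta=A/(\Lambda^2\rho^2)$, with

$$
A=\frac{384\pi^2}5c_W-\frac{108}5c_H+\frac{36}5J(C_G)+\frac9{20\pi^2}J(C_H)-\frac35\,{\rm Im}\,T\Big[C^{(1)}+\tfrac1{12}C^{(8)}\Big].
\tag{15}
$$

For a gauge factor without quarks, only the first term is present.

### 2.3 Link-field operators

We now specialize to the chain $SU(3)_1\times\dots\times SU(3)_k$ of Refs. [5,6]. The quarks are charged under $SU(3)_1$, and each site has an axion. Neighboring sites are joined by a bifundamental link field $\Sigma$, with kinetic term ${\rm tr}|D\Sigma|^2$ and $\langle\Sigma\rangle=v\,\mathbb 1$. As in Ref. [5], each link has its own $U(1)$ symmetry. We take $f_a\gg v$, so that the Peccei-Quinn sector decouples.

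Let $\mathbf G=G^aT^a$ and $\mathbf G'$ be the field strengths at the two ends of a link. The new operators are

$$
\begin{aligned}
{\cal L}_6={}&ic_s\,{\rm tr}(\Sigma^\dagger\Sigma)\,G\tilde G+2ic_a\,{\rm tr}(\Sigma^\dagger\mathbf G_{\mu\nu}\tilde{\mathbf G}_{\mu\nu}\Sigma)+2ic_m\,{\rm tr}(\mathbf G_{\mu\nu}\Sigma\tilde{\mathbf G}'_{\mu\nu}\Sigma^\dagger)\\
&+\Big[\bar Q\big(C^u_s\,{\rm tr}\,\Sigma^\dagger\Sigma+C^u_a\,\Sigma\Sigma^\dagger\big)\tilde Hu+(u\to d,\ \tilde H\to H)+{\rm h.c.}\Big].
\end{aligned}
\tag{16}
$$

Each end of each link has its own $c_s$ and $c_a$. The mixed operator $c_m$ is the one noted in Ref. [5]. On setting $\Sigma=v\,\mathbb 1$, all of (16) reduces to dimension-four terms, so an analysis of SM dimension-six operators does not include it.

Inside an instanton, however, $\Sigma\Sigma^\dagger$ is depleted. The constrained classical solution has $\Sigma\Sigma^\dagger=v^2(1-sP)$ and action $4\pi^2\rho^2v^2$ [6,13,19]. This action is of order one at the dominant sizes. The fluctuations of $\Sigma$ are therefore as important as its classical value, however small $g$ is.

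The propagator of a massless doublet in the instanton field is [20]

$$
{\cal G}(x,y)=\frac{U^\dagger(x)U(y)}{4\pi^2(x-y)^2},\qquad U=\frac1{\sqrt{x^2+\rho^2}}\begin{pmatrix}\rho\\ x_\mu\tau_\mu\end{pmatrix},\qquad A_\mu=iU^\dagger\partial_\mu U,
\tag{17}
$$

where $\tau_\mu$ are the unit quaternions. Put $y=x+z$ and choose a gauge in which the straight Wilson line from $x$ to $y$ is trivial. Then

$$
U^\dagger(x)U(y)=1-\tfrac12(z\cdot\partial U)^\dagger(1-UU^\dagger)(z\cdot\partial U)+O(z^3)=1-\frac{z^2s^2}{2\rho^2}+O(z^3).
$$

After the free propagator is subtracted, ${\cal G}(x,x)=-s^2/(8\pi^2\rho^2)$. This is scheme independent, because no local gauge-invariant scalar of dimension two can be made from the gauge field. The link contains three doublets, so

$$
\langle\Sigma\Sigma^\dagger\rangle=v^2-wP,\qquad w=v^2s+\frac{3s^2}{8\pi^2\rho^2},\qquad
\bar w\equiv\int qw=\frac{v^2}2+\frac9{80\pi^2\rho^2}.
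\tag{18}
$$

The gluonic operators weight $w$ with $q$, since $\mathbf G\tilde{\mathbf G}=\frac14G\tilde G\,P$. The Yukawa operators weight it with $3sn$, which also equals $q$. In both cases the singlet structure takes the value $3v^2$ in the vacuum and $3v^2-2\bar w$ in the instanton. The nonsinglet structure takes the values $v^2$ and $v^2-\bar w$. Hence

$$
\Delta=\frac{B\,\bar w}{\Lambda^2},\qquad B=32\pi^2(2c_s+c_a)-J(2C_s+C_a),
\tag{19}
$$

where the $J$ term is present only on site 1. The mixed operator vanishes in an instanton of either site, because one of its field strengths is zero. At low energies $\mathbf G=\mathbf G'$, so it gives

$$
\Delta=\varphi_0=32\pi^2c_m\frac{v^2}{\Lambda^2}.
\tag{20}
$$

### 2.4 Remaining operators

Equations (15) and (19) hold for any flavor structure. With minimal flavor violation (MFV) [21], no further operator contributes at the order considered. To see this, use the equations of motion to reduce a dimension-six operator to the classes [22]

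$$
F^3,\quad F^2\phi^2,\quad \phi^6,\quad \phi^4D^2,\quad \psi^2\phi^3,\quad \psi^2F\phi,\quad \psi^2\phi^2D,\quad \psi^4 .
$$

A Hermitian bosonic operator without an $\epsilon_{\mu\nu\rho\sigma}$ is real in Euclidean space. The weight $X^3$ is positive, so such an operator gives no phase. Operators with an electroweak or link $U(1)$ field strength need a gauge propagator and are of higher order. Of the other bosonic operators, some take the same value in the instanton and in the vacuum. These are $H^\dagger H\,G\tilde G$ on a site without quarks, and ${\rm tr}(\Sigma^\dagger\Sigma)\,G\tilde G$ on a site that the link does not touch. The rest were computed above.

For fermionic operators, flavor symmetry requires the $O(Y^6)$ amplitude to be proportional to $\det(Y_uY_d)$. A coefficient containing $Y_{u,d}^\dagger$ or a lepton Yukawa coupling therefore cannot contribute. The flavor-blind current operators are $CP$ even and give no phase. Only operators built from $\bar Qu$ and $\bar Qd$ remain. Those containing a link that does not touch site 1 have $\Delta=0$, and the others appear in (8) and (16).

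## 3 Induced Theta

### 3.1 A bound from the axion mass

Suppose that the axion potential is dominated by a dilute gas of self-dual objects and their conjugates:

$$
V(\bar\theta)=-2\int d\mu\,\cos(\nu\bar\theta+\varphi).
\tag{21}
$$

Here $\bar\theta$ includes $a/f_a$, and $d\mu$ is a positive number density on the species and their collective coordinates. We assume nothing else about $d\mu$. Constrained instantons are included, since they are self-dual at leading order in $g$. To first order in $\varphi$,

$$
m_a^2f_a^2=\chi=2\int d\mu\,\nu^2,\qquad \theta_{\rm ind}=\langle\!\langle\Delta/\nu\rangle\!\rangle,
\tag{22}
$$

where $\langle\!\langle\cdot\rangle\!\rangle$ is the average with probability measure $2\nu^2d\mu/\chi$. Define $\eta=2\int d\mu\,\nu^2{\cal V}$. For unit charges this is the fraction of spacetime that the gas occupies, and diluteness requires $\eta\lesssim1$.

Let the Weinberg operator be the source of $CP$ violation. Its coefficient may run, provided it keeps one sign and obeys $|c_W|/\Lambda^2\ge1/\Lambda_W^2$ over the populated sizes. By (5), all terms in the average have the same sign. Jensen's inequality gives $\langle\!\langle{\cal V}^{-1/2}\rangle\!\rangle\ge\langle\!\langle{\cal V}\rangle\!\rangle^{-1/2}=\sqrt{\chi/\eta}$. Combining this with (7),

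$$
\boxed{\ |\theta_{\rm ind}|\ \ge\ \frac{32\sqrt6\,\pi^3}{\sqrt\eta}\,\frac{m_af_a}{\Lambda_W^2}\ }
\tag{23}
$$

No choice of gauge group, embedding or running can remove the shift at fixed axion mass. A gas of unit instantons of a single size exceeds (23) by 6%, so the constant cannot be improved by more than that.

For unit instantons there is also a version that covers every operator in (15). Write $d\mu=D(\rho)\,d\rho/\rho^5$, and suppose $0\le D\le D_{\max}$. Compare $D$ with $D_*=D_{\max}\Theta(\rho-\rho_0)$, where $\rho_0^4=D_{\max}/2\chi$ so that both give the same $\chi$. At every $\rho$,

$$
(D-D_*)(\rho^{-2}-\rho_0^{-2})\ge0 .
$$

Integrating against $d\rho/\rho^5$ gives $\langle\!\langle\rho^{-2}\rangle\!\rangle\ge\frac23\rho_0^{-2}$, with equality for $D=D_*$. If these operators are the only source, and $A$ keeps one sign with $|A|\ge A_{\min}$, then

$$
|\theta_{\rm ind}|\ \ge\ A_{\min}\sqrt{\frac8{9D_{\max}}}\ \frac{m_af_a}{\Lambda^2}.
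\tag{24}
$$

### 3.2 Product gauge group

With $k$ axions, the potential near its minimum is

$$
V=\frac12\sum_i\chi_i\big(\bar\theta_i+\langle\!\langle\varphi\rangle\!\rangle_i\big)^2+\frac12\chi_{\rm QCD}\Big(\sum_i\bar\theta_i+\varphi_0\Big)^2 ,
\tag{25}
$$

up to shifts of order $\Lambda_{\rm QCD}^2/\Lambda^2$. The last bracket is the physical angle. Minimizing gives

$$
\theta_{\rm ind}={\cal Z}\Big(\varphi_0-\sum_i\langle\!\langle\varphi\rangle\!\rangle_i\Big),\qquad {\cal Z}^{-1}=1+\chi_{\rm QCD}\sum_i\chi_i^{-1}.
\tag{26}
$$

This screening by QCD was discussed in Ref. [12]. When all the axions are heavy, ${\cal Z}\simeq1$.

The density on site $i$ is $D_i\propto\rho^{b_i}e^{-4\pi^2\rho^2v_i^2}$, where $v_i^2$ is the sum of $v_\ell^2$ over the attached links [6]. The coefficients are $b_1=13/2$, $b_k=21/2$, and $b_i=10$ otherwise. The Gaussian integrals give

$$
R_i\equiv\langle\!\langle\rho^{-2}\rangle\!\rangle_i=\frac{8\pi^2v_i^2}{b_i-6}.
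\tag{27}
$$

Inserting (15), (19) and (20) into (26), we obtain

$$
\boxed{\ \theta_{\rm ind}=\frac{\cal Z}{\Lambda^2}\left[\sum_iA_iR_i+\sum_i\sum_{\ell\ni i}B_{i\ell}\left(\frac{v_\ell^2}2+\frac{9R_i}{80\pi^2}\right)+32\pi^2\sum_\ell c_{m,\ell}\,v_\ell^2\right]}
\tag{28}
$$

By Section 2.4, this is the complete leading-order result under MFV. Keeping only $c_W$ on one site reproduces the product-group formula of Ref. [9].

On site 1, the factor multiplying $B$ is $(\frac12+\frac95)v^2$. The second term comes from the fluctuations of the link field. Using the classical profile alone would underestimate this contribution by a factor of 4.6.

The integral defining $R_1$ converges only as $\int d\rho\,\rho^{-1/2}$ at small sizes. Instantons with $\rho\sim1/\Lambda$ thus give a relative correction of order $(v/\Lambda)^{1/2}$, consistent with the estimate in Ref. [5]. Corrections from running are formally of higher order, but they are enhanced by $1/(b_1-6)$ and can be of order one at realistic couplings. They can be included by evaluating the couplings at $1/\rho$ inside the size average.

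### 3.3 A renormalizable source of CP violation

The relative size of the terms in (28) depends on how the operators are generated. Add Dirac triplets $\Psi_1$ and $\Psi_2$ on sites 1 and 2, with real masses $M_{1,2}\gg v$ and couplings

$$
y\,\bar\Psi_1\Sigma P_R\Psi_2+y'\,\bar\Psi_2\Sigma^\dagger P_R\Psi_1+{\rm h.c.}
\tag{29}
$$

The only new $CP$-odd parameter is $\varepsilon={\rm Im}(yy')/M_1M_2$. Let $K_i=[M_i^2-(\gamma\cdot D_i)^2]^{-1}$, so that the chirality-flipping part of each propagator is $M_iK_i$. At second order in (29), the phase of the fermion determinant is

$$
\varphi=\varepsilon\,M_1^2M_2^2\ {\rm Tr}\big[\gamma_5K_1\Sigma K_2\Sigma^\dagger\big].
\tag{30}
$$

At low energies $\Sigma=v\,\mathbb 1$ and the two gauge fields coincide. Only zero modes survive the $\gamma_5$ trace, which gives $\varphi_0=\varepsilon v^2$.

In an instanton on site 1, $K_2$ is a free scalar propagator $K_2^0(z)$. Write

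$$
K_1=\int_0^\infty dt\,e^{-M_1^2t}\,e^{t(D^2+{\cal E})},\qquad {\cal E}=\tfrac12\sigma G,
$$

and expand for $t\sim z^2\ll\rho^2$. The $\gamma_5$ trace requires at least two factors of ${\cal E}$. At order $t^2$ they sit at ordered fractions $\alpha>\beta$ of the straight segment $z$. The ordered integrals of $1$ and of $(\alpha-\beta)^2$ are $1/2$ and $1/12$.

Close the segment with the Wilson line of the link propagator, integrate over position, and average over the direction of $z$. The coefficient of $e^{-z^2/4t}/(16\pi^2)$ is then

$$
\frac12\int{\rm tr}\,\gamma_5{\cal E}^2-\frac{z^2}{96}\int{\rm tr}\,\gamma_5(D{\cal E})^2
=16\pi^2-\frac{z^2}{48}W=16\pi^2\left(1-\frac{z^2}{10\rho^2}\right),
\tag{31}
$$

where we used ${\rm tr}\,\gamma_5{\cal E}^2=G\tilde G$ and Eq. (5). The term of order $t^3$ at $z=0$ integrates to zero, since the index is independent of $t$. Further terms are suppressed by $1/(M\rho)^2$.

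Within the instanton block, the link two-point function is $3/(4\pi^2z^2)+v^2-w+O(z)$. Its product with (31) has three pieces:

- The pole times the first term depends only on the topological charge, and is absorbed into $\theta_1$.
- The pole times the $z^2$ term gives $-3/(40\pi^2\rho^2)$.
- The regular part, weighted locally by $q$, gives $v^2-\bar w$.

The last two pieces multiply the same integral $\int d^4z\,K_2^0(z)\int dt\,e^{-M_1^2t-z^2/4t}$. Evaluating it in momentum space gives

$$
\varphi_i=\varepsilon\kappa_i\left(v^2-\bar w-\frac3{40\pi^2\rho^2}\right),\qquad
\kappa_1=\int_0^\infty\frac{2M_1^2M_2^2\,x\,dx}{(x+M_1^2)^3(x+M_2^2)},
\tag{32}
$$

with $\kappa_2$ obtained by exchanging the masses. Comparison with Section 2 identifies the Wilson coefficients:

$$
\frac{c_{a,i}}{\Lambda^2}=\frac{\varepsilon\kappa_i}{32\pi^2},\qquad
\frac{c_m}{\Lambda^2}=\frac{\varepsilon(1-\kappa_1-\kappa_2)}{32\pi^2},\qquad
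\frac{c_{W,i}}{\Lambda^2}=\frac{\varepsilon\kappa_i}{(32\pi^2)^2}.
\tag{33}
$$

General two-loop expressions for the Weinberg coefficient are given in Ref. [16]. Here the one-loop link operators and the two-loop Weinberg operator enter $\theta_{\rm ind}$ at the same order, because $\rho^{-2}\sim16\pi^2v^2$.

Now let $f(x)=[(x+M_1^2)(x+M_2^2)]^{-1}$. The identity $\int_0^\infty xf''\,dx=f(0)$ gives

$$
1-\kappa_1-\kappa_2=2M_1^2M_2^2\int_0^\infty xf^2\,dx>0 .
\tag{34}
$$

For ${\cal Z}=1$, Eqs. (26) and (32) yield

$$
\theta_{\rm ind}=\varepsilon v^2\left[1-\frac{\kappa_1+\kappa_2}2+\frac{3(\kappa_1R_1+\kappa_2R_2)}{16\pi^2v^2}\right].
\tag{35}
$$

By (34), the bracket exceeds $1/2$ for all masses and all size distributions. No cancellation is possible.

For $k\ge3$ with equal link expectation values, $R_1=16\pi^2v^2$ and $R_2=4\pi^2v^2$. Then

$$
\frac{\theta_{\rm ind}}{\varepsilon v^2}=1+\frac52\kappa_1+\frac14\kappa_2 ,
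\tag{36}
$$

which lies between $1$ and $7/2$. The Weinberg operators alone give $\frac65\kappa_1+\frac3{10}\kappa_2$. Since $1>\kappa_1+\kappa_2$, the full result is larger by at least $35/12\simeq2.9$.

For equal masses $\kappa_1=\kappa_2=1/3$, and (36) equals $23/12$. The Weinberg operators supply $1/2$, the mixed operator $1/3$, and the single-site link operators $13/12$.

### 3.4 EDM constraints

We now impose $|\theta_{\rm ind}|\lesssim10^{-10}$. When the SM Higgs closes the quark zero modes, Eqs. (9) and (10) give

$$
D(\rho)=d(\rho)\,\frac{|\det(Y_uY_d)|}{72\pi^6},
\tag{37}
$$

where $d$ is the density with the zero-mode factors removed. For $SU(3)$ with six flavors, the one-loop expression is $d\simeq8.7\times10^{-3}S_0^6e^{-S_0}$, with $S_0=8\pi^2/g^2$ [6,13]. It peaks at $d\simeq1.0$ and is much smaller at weak coupling.

We therefore take $d\le1$ as the condition of diluteness. We also take $|\det(Y_uY_d)|\le2\times10^{-18}$, its weak-scale value. Then $D_{\max}\simeq3\times10^{-23}$, and (24) gives for the Weinberg operator

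$$
\Lambda_W\gtrsim1\times10^{15}\ {\rm GeV}\left(\frac{m_a}{100\ {\rm MeV}}\right)^{1/2}\left(\frac{f_a}{10^7\ {\rm GeV}}\right)^{1/2}.
\tag{38}
$$

This requires no knowledge of $\Lambda_{\rm SI}$. Conversely, $\Lambda_W=2.4\times10^{18}$ GeV implies $m_af_a\lesssim4\times10^{12}\ {\rm GeV}^2$.

For the product group, Table 1 lists the terms of (28) for site 1 and its link, one operator at a time. The first three limits agree in order of magnitude with Refs. [9,11]. The Higgs-gluon and link-gluon operators are constrained about as strongly as the MFV dipole and four-quark operators.

| Coefficient | $\theta_{\rm ind}\,\Lambda^2/v^2$ | Lower limit on $\Lambda/v$ |
|---|---|---|
| $c_W=1$ | $1.2\times10^5$ | $3\times10^7$ |
| $C_G^u=iY_u$ | $3.4\times10^3$ | $6\times10^6$ |
| $C^{(1)}=iY_u\otimes Y_d$ | $-1.1\times10^3$ | $3\times10^6$ |
| $c_H=1$ | $-3.4\times10^3$ | $6\times10^6$ |
| $C_H^u=iY_u$ | $22$ | $5\times10^5$ |
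| $c_s=1$ | $1.5\times10^3$ | $4\times10^6$ |
| $c_a=1$ | $7.3\times10^2$ | $3\times10^6$ |
| $c_m=1$ | $3.2\times10^2$ | $2\times10^6$ |
| $C_s^u=iY_u$ | $-14$ | $4\times10^5$ |
| $C_a^u=iY_u$ | $-6.9$ | $3\times10^5$ |

*Table 1: Leading-order shifts and EDM limits for ${\cal Z}=1$, without running.*

In the model of Section 3.3 with equal masses, Eq. (36) requires $M\gtrsim1.4\times10^5\,v\,|{\rm Im}(yy')|^{1/2}$.

## 4 Conclusion

The shift of a heavy axion minimum has so far been expressed through the model-dependent scale $\Lambda_{\rm SI}$. We have shown that it is bounded below by the observable combination $m_af_a$. For the Weinberg operator the reason is geometric: every self-dual field acquires a phase of the same sign, and a dilute gas can only produce a large susceptibility from small objects. The discovery of a heavy axion of this kind would therefore constrain $CP$ violation at very high scales, even if the dynamics behind its mass remained unknown.

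For product gauge groups we have given the full leading-order shift. Operators containing the link fields contribute because these fields are depleted inside the instanton, both classically and through their fluctuations. In our renormalizable example they provide most of the answer.

These results are semiclassical and of first order in $1/\Lambda^2$, so they do not cover a confining mirror sector. The lower bounds assume positive instanton weights and no tuned cancellation between independent coefficients. Equation (28) is complete under MFV, while for general flavor structures further operators enter through fermion loops [11]. Resumming the running on the quark site is the main step needed to sharpen the numbers in Table 1.

## References

[1] C. Abel et al., Phys. Rev. Lett. 124 (2020) 081803.

[2] R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. 38 (1977) 1440; S. Weinberg, ibid. 40 (1978) 223; F. Wilczek, ibid. 40 (1978) 279.

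[3] B. Holdom and M. E. Peskin, Nucl. Phys. B208 (1982) 397.

[4] B. Holdom, Phys. Lett. B154 (1985) 316; M. Dine and N. Seiberg, Nucl. Phys. B273 (1986) 109; J. M. Flynn and L. Randall, Nucl. Phys. B293 (1987) 731.

[5] P. Agrawal and K. Howe, *Factoring the Strong CP Problem*, arXiv:1710.04213.

[6] C. Csáki, M. Ruhdorfer and Y. Shirman, arXiv:1912.02197.

[7] T. Gherghetta, V. V. Khoze, A. Pomarol and Y. Shirman, arXiv:2001.05610.

[8] R. Kitano and W. Yin, arXiv:2103.08598.

[9] R. S. Bedi, T. Gherghetta and M. Pospelov, *Enhanced EDMs from Small Instantons*, arXiv:2205.07948.

[10] C. Csáki, R. T. D'Agnolo, E. Kuflik and M. Ruhdorfer, *Instanton NDA and Applications to Axion Models*, arXiv:2311.09285.

[11] R. Bedi, T. Gherghetta, C. Grojean, G. Guedes, J. Kley and P. N. H. Vuong, *Small instanton-induced flavor invariants and the axion potential*, arXiv:2402.09361.

[12] M. Fernández Navarro, M. Fuentes Zamoro, M. Pesut and X. Ponce Díaz, *Axions from the flavour deconstruction of QCD*, arXiv:2612.23135.

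[13] G. 't Hooft, Phys. Rev. D14 (1976) 3432.

[14] K. Uhlenbeck, Commun. Math. Phys. 83 (1982) 11.

[15] J.-P. Bourguignon and H. B. Lawson, Commun. Math. Phys. 79 (1981) 189.

[16] T. Abe, J. Hisano and R. Nagai, arXiv:1712.09503.

[17] D. M. J. Calderbank, P. Gauduchon and M. Herzlich, J. Funct. Anal. 173 (2000) 214. Kato and Sobolev inequalities were combined to prove a Yang-Mills energy gap by M. Gursky, C. L. Kelleher and J. Streets, Commun. Math. Phys. 361 (2018) 1155.

[18] T. Aubin, J. Diff. Geom. 11 (1976) 573; G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.

[19] I. Affleck, Nucl. Phys. B191 (1981) 429.

[20] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[21] G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, Nucl. Phys. B645 (2002) 155.

[22] B. Grzadkowski, M. Iskrzyński, M. Misiak and J. Rosiek, arXiv:1008.4884.
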